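\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\renewcommand{\phi}{\varphi}
\newcommand{\ks}{\operatorname{ks}}
\newcommand{\Arf}{\operatorname{Arf}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\conn}{\mathbin{\#}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Normal generators and topological spines of 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that all of the $4$-manifolds of Levine and Lidman have tame topological spines, answering a question of Kim and Ruberman. This follows from a necessary and sufficient condition for a simply connected $4$-manifold with connected boundary to have a tame wedge of $2$-spheres as a spine.
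\end{abstract}
\maketitle

\section{Introduction}
Levine and Lidman~\cite{LL} found compact smooth $4$-manifolds with the homotopy type of $S^2$ in which no PL sphere, locally flat or not, is a deformation retract. Their construction starts with a homology $3$-sphere $Y$, a knot $J\subset Y$ that normally generates $\pi_1(Y)$, and an integer $n$. Attaching an $n$-framed $2$-handle to $(Y-\inte B^3)\times I$ along $J\times\{1\}$ gives a manifold $W(Y,J,n)\simeq S^2$. Suitable fibers in Brieskorn spheres yield, for each $k\geq 2$, manifolds $W_{k,m}$ with $|n|=k^2$ and no PL spine.

Kim and Ruberman~\cite{KR} proved that the examples with $k=2$ nevertheless have a \emph{tame topological spine}, that is, a locally PL sphere onto which they deformation retract. Their proof uses topological surgery over the fundamental group of the surgered manifold $Y_n(J)$, which in that case is finite. They asked what happens for $k>2$, where the group is large. (Hayden and Piccirillo~\cite{HP} gave other manifolds with a topological spine and no PL spine; those are homeomorphic to knot traces.) Our first result answers the question, with no restriction on $Y$, $J$ or $n$.

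\begin{thm}\label{thm:LL}
Every manifold $W(Y,J,n)$, and in particular every $W_{k,m}$, has a tame topological spine.
\end{thm}

This is a consequence of a general criterion. In the next two theorems, $W$ is any compact simply connected topological $4$-manifold with connected non-empty boundary and $b_2(W)=r\geq1$, and a tame spine is a wedge of $r$ spheres (Definition~\ref{D:spine}). The case $r=1$ is the case $W\simeq S^2$. Call $g_1,\ldots,g_r\in\pi_1(\partial W)$ a \emph{meridional system} if their homology classes are the boundaries of a basis of $H_2(W,\partial W)$. A homology cobordism from $\partial W$ to $M$ identifies $H_1(M)$ with $H_1(\partial W)$, so we may then also speak of meridional systems in $\pi_1(M)$.

\begin{thm}\label{thm:main}
The manifold $W$ has a tame spine if and only if there are a topological homology cobordism $V$ from $\partial W$ to some $3$-manifold $M$, and a meridional system in $\pi_1(M)$, whose image normally generates each of the two groups
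\[
\pi_1(V)\qquad\text{and}\qquad \im\bigl(\pi_1(M)\to\pi_1(V)\bigr).
\]
Given such a $V$, there is a tame spine $S$, locally flat away from one point, such that $W-S$ is homotopy equivalent to $V$ rel $\partial W$.
\end{thm}

Taking $V$ to be a product gives a criterion that is purely algebraic.

\begin{thm}\label{thm:alg}
The manifold $W$ has a tame spine $S$ for which $\partial W\hookrightarrow W-S$ is a homotopy equivalence if and only if $\pi_1(\partial W)$ is normally generated by a meridional system. This holds whenever $\pi_1(\partial W)$ is generated by $r+1$ elements, or normally generated by $r-1$ elements.
\end{thm}

For instance, every compact $4$-manifold $W\simeq S^2$ whose boundary has Heegaard genus at most two has a tame spine. It also follows that a closed oriented $3$-manifold with $H_1\cong\Z$ whose fundamental group is normally generated by one element is topologically homology cobordant to $0$-surgery on a knot in $S^3$ (Corollary~\ref{C:surgery}). The smooth version of the last statement is false, by work of Hedden, Kim, Mark and Park~\cite{HKMP}.

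No group in these theorems is assumed to be good in the sense of~\cite{FQ}. This matters because the disc embedding theorem has been announced to fail for groups containing a non-abelian free group~\cite{OAI}. We use the freedom in choosing the singularity of the spine to reach a $\pi_1$-null surgery problem, which can be solved over any group.

\subsection*{Earlier ideas used in the proof}
The plan of doing surgery on null-homotopic curves to reach a knot surgery, building a homology cobordism, and recognizing the result by Boyer's classification is that of~\cite{KR}. Sections~\ref{S:splice} and~\ref{S:boundary} adapt the method by which Cochran, Friedl and Teichner~\cite[Theorem 1.5]{CFT}, building on Freedman and Teichner~\cite{FT}, slice infections by string links; see also~\cite{CKP}, and~\cite{DOP} for links in homology spheres. The device of isotoping a handlebody in a homology sphere until it lies deep in a commutator series was used by Davis~\cite{Davis}.

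\section{Preliminaries}\label{S:prelim}
Manifolds are compact, oriented and topological unless we say otherwise. A connected $4$-manifold can be smoothed in the complement of an interior point~\cite[8.2]{FQ}, and we carry out general position arguments there. We write $M_\gamma$ for the result of surgery on a framed link $\gamma$ in a $3$-manifold $M$; the \emph{longitudes} of a framed link are the push-offs given by the framing. The lower central series of a group is indexed by $\Gamma_1=\Gamma$ and $\Gamma_{k+1}=[\Gamma,\Gamma_k]$.

\begin{definition}\label{D:spine}
A \emph{tame spine} of a simply connected $4$-manifold $W$ is a strong deformation retract $S\subset\inte W$ that is homeomorphic to a wedge of $2$-spheres and is a locally flat surface away from finitely many points, near each of which $(W,S)$ is the cone on a smooth link in $S^3$.
\end{definition}

For a framed link $L\subset S^3$, let $X(L)$ be its trace, the union of $B^4$ with $2$-handles along $L$. The cone on $L$ and the cores of the handles form a tame spine of $X(L)$, whose complement deformation retracts to $\partial X(L)$. Conversely, any tame spine $S$ has a neighborhood $N(S)$ made of the cone neighborhoods and a normal disc bundle~\cite[9.3]{FQ} over the rest of $S$, and $N(S)-S$ deformation retracts to $\partial N(S)$. This neighborhood is a trace: a tree in $S$ through the singular points thickens to a $4$-ball, and what remains of each sphere is the core of a $2$-handle.

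\subsection{Results from four-dimensional topology}
Write $\ks$ for the Kirby--Siebenmann invariant and $\rho$ for the Rochlin invariant of a homology sphere, both with values in $\Z_2$. The invariant $\ks$ is additive under gluing, vanishes for smooth manifolds, is a bordism invariant, and equals one eighth of the signature for closed spin manifolds. Every homology sphere $\Sigma$ bounds a contractible manifold $\Delta$, and $\ks(\Delta)=\rho(\Sigma)$. See~\cite[9.3C and 10.2B]{FQ}.

Suppose that $\gamma\subset\Sigma$ is a framed link with unimodular linking matrix of signature $\sigma$, and let $\xi$ be its characteristic sublink. Rochlin's formula~\cite{FK} gives
\begin{equation}\label{E:rochlin}
\rho(\Sigma_\gamma)-\rho(\Sigma)=\tfrac18(\sigma-\xi\cdot\xi)+\Arf(\xi),
\end{equation}
where $\Arf(\xi)$ is computed from the Seifert form of a connected Seifert surface for $\xi$.

A \emph{transverse pair} is a regular neighborhood of $S^2\vee S^2$ in $S^2\times S^2$. An immersion of a disjoint union of transverse pairs has \emph{algebraically trivial intersections} if the additional intersection points of the spheres are paired by immersed Whitney discs. It is \emph{$\pi_1$-null} if every loop in its image is null-homotopic in the ambient manifold.

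\begin{theorem}[{Freedman--Quinn~\cite[Theorem 6.1]{FQ}}]\label{T:FQ}
Let $f$ be a $\pi_1$-null immersion of a union of transverse pairs in a $4$-manifold $N$, with algebraically trivial intersections. Then there is an $s$-cobordism rel boundary from $N$ to a manifold $N'$ in which $f$ is homotopic to a locally flat embedding in $N'$.
\end{theorem}

Let $W$ and $W'$ be simply connected $4$-manifolds with the same connected oriented boundary $M$. An isometry $H_2(W)\to H_2(W')$ of intersection forms is \emph{compatible} if it commutes with the maps from $H_2(M)$, and its inverse adjoint $H_2(W,M)\to H_2(W',M)$ commutes with the boundary maps to $H_1(M)$.

\begin{theorem}[{Boyer~\cite[Theorem 0.7 and Proposition 0.8]{Boyer}}]\label{T:boyer}
Suppose that there is a compatible isometry and that $\ks(W)=\ks(W')$. If the form of $W$ is odd, or the form of $W\cup_M-W'$ is even, then the identity of $M$ extends to a homeomorphism $W\to W'$.
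\end{theorem}

We will use this in the following form.

\begin{lemma}\label{L:recognize}
Let $Z=W\cup_M-W'$. Suppose that there are bases $e_1,\ldots,e_r$ of $H_2(W)$ and $e_1',\ldots,e_r'$ of $H_2(W')$, and classes $d_1,\ldots,d_r\in H_2(Z)$, such that in $Z$
\[
d_i\cdot d_j=0,\qquad d_i\cdot e_j=d_i\cdot e_j'=\delta_{ij}.
\]
If the form of $W$ is odd, suppose also that $\ks(W)=\ks(W')$. Then $W$ and $W'$ are homeomorphic rel boundary.
\end{lemma}
\begin{proof}
Put $q_{ij}=e_i\cdot e_j$. The manifold $Z$ is simply connected with $b_2(Z)=2r$. The classes $e_i,d_i$ have unimodular intersection matrix, so they form a basis of $H_2(Z)$. Pairing with this basis shows that $e_i'=e_i-\sum_jq_{ij}d_j$ in $H_2(Z)$, and hence that $e_i'\cdot e_j'=-q_{ij}$ in $Z$. Thus $e_i\mapsto e_i'$ is an isometry $H_2(W)\to H_2(W')$.

Cut $d_i$ along $M$ to write it as $u_i-u_i'$, where $u_i\in H_2(W,M)$ and $u_i'\in H_2(W',M)$ have the same boundary. These are the bases dual to $e_i$ in $W$ and to $e_i'$ in $W'$, so the inverse adjoint takes $u_i$ to $u_i'$. If $x\in H_2(M)$ has images $\sum a_ie_i$ and $\sum a_i'e_i'$, then $a_i=x\cdot d_i=a_i'$. So the isometry is compatible. If the form of $W$ is even, then the form of $Z$ is even with signature zero, and $\ks(W)+\ks(W')=\ks(Z)=0$. In either case Theorem~\ref{T:boyer} applies.
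\end{proof}

\subsection{Isotopies across a graph}
The following observation will be used twice.

\begin{lemma}\label{L:move}
Let $E$ be the exterior of a graph or link in a closed connected $3$-manifold $Y$, and let $\Pi$ be a normal subgroup of $\pi_1(E)$ that maps onto $\pi_1(Y)$. Let $\Omega\subset Y$ be a handlebody, or a connected surface with non-empty boundary. After an ambient isotopy of $\Omega$ in $Y$, it lies in $\inte E$ and $\pi_1(\Omega)$ maps into $\Pi$.
\end{lemma}
\begin{proof}
We can shrink $\Omega$ into any neighborhood of a core wedge of circles, so it suffices to move the wedge. By general position it lies in $\inte E$. Each circle differs from an element of $\Pi$ by an element of the kernel of $\pi_1(E)\to\pi_1(Y)$, which is a product of conjugates of meridians of the graph and their inverses. To multiply a circle by one such factor, push a finger from it along a suitable embedded arc in $E$, missing the rest of the wedge, and then across the graph. This is an isotopy in $Y$.
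\end{proof}

\subsection{Outline of the proof}
Given $V$ and $M$ as in Theorem~\ref{thm:main}, we change the end $M$ into surgery on an $r$-component link in $S^3$ while keeping the homotopy type of $V$.
\begin{enumerate}
\item Represent the meridional system by a framed link $\alpha\subset M$ such that $Y=M_\alpha$ is a homology sphere.
\item Find a handlebody $R$ in the exterior of $\alpha$ that is half of a Heegaard splitting of $Y$ and is null-homotopic in $V$. Fix null-homotopies of its core circles, with $c$ double points in all.
\item Find a framed link $\gamma\subset R$ with $Y_\gamma=S^3$ whose components lie in $\pi_1(R)_{2c}$. Then $M_\gamma$ is the boundary of a trace $X(L)$.
\item Replace a neighborhood of the null-homotopies to get a cobordism $V'\simeq V$ ending in $M_\gamma$, and identify $V'\cup X(L)$ with $W$.
\end{enumerate}
The order of the choices is the main point. We have no control over $c$, but $\gamma$ is chosen afterwards, and it can be put arbitrarily deep in the lower central series because $\pi_1(Y)$ is perfect. The next two sections provide the replacement used in the last step.

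\section{The surgery problem}\label{S:splice}
Let $\ell$ be a framed link in a closed connected $3$-manifold, with components $\ell_1^\pm,\ldots,\ell_c^\pm$, where $c\geq1$. A \emph{self-splice} of $\ell$ is a closed manifold $P$ obtained from the exterior of $\ell$ by gluing, for each $i$, the boundary torus of $\ell_i^+$ to that of $\ell_i^-$ by an orientation-reversing homeomorphism that interchanges the meridian and longitude slopes. Up to isotopy there are two such gluings for each $i$. Let $B$ be a wedge of $c$ circles. Define
\[
\phi\colon P\to B
\]
by projecting a thin bicollar of the $i$th torus onto the $i$th circle and sending everything else to the wedge point.

Self-splices are the boundaries of self-plumbings. Let $A$ be a simply connected $4$-manifold containing disjoint properly embedded discs $C_1^\pm,\ldots,C_c^\pm$ with product neighborhoods $D^2\times D^2$. Form $\widehat A$ by identifying the neighborhood of $C_i^+$ with that of $C_i^-$, by either $(z,w)\mapsto(w,z)$ or $(z,w)\mapsto(\bar w,\bar z)$. Then $\partial\widehat A$ is a self-splice of the link $\bigcup\partial C_i^\pm$, framed by the discs, and the two identifications give the two gluings. Moreover $\widehat A\simeq A\vee B$, and the map $\widehat A\to B$ that collapses the summand $A$ can be taken to extend $\phi$.

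The first lemma is a familiar argument from link homotopy, going back to Milnor's link groups~\cite{Milnor}.

\begin{lemma}\label{L:discs}
Let $\ell$ be a $k$-component framed link in the boundary $\Sigma$ of a contractible $4$-manifold $\Delta$. If its longitudes lie in $\pi_1(\Sigma-\ell)_k$, then its components bound pairwise disjoint immersed discs in $\Delta$.
\end{lemma}
\begin{proof}
Suppose that the first $j$ components bound disjoint generically immersed discs, where $0\leq j<k$. Let $\Gamma$ be the fundamental group of the complement of these discs. It is finitely generated, and it is normally generated by meridians $\mu_1,\ldots,\mu_j$. Let $\overline\Gamma$ be its quotient by all the relations
\[
[\mu_i,w\mu_iw^{-1}]=1,\qquad 1\leq i\leq j,\quad w\in\Gamma.
\]
This group is a product of $j$ abelian normal subgroups, so by Fitting's theorem it is nilpotent of class at most $j$. In particular it is finitely presented, and finitely many of the relations suffice to obtain it from $\Gamma$.

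A finger move of the $i$th disc with itself along $w$ adds the relation $[\mu_i,w\mu_iw^{-1}]=1$ to the group of the complement. After finitely many such moves the discs are still disjoint and the group of their complement is $\overline\Gamma$. Since $\overline\Gamma_k=1$, the next component of $\ell$ is null-homotopic in this complement, and so bounds an immersed disc there.
\end{proof}

\begin{proposition}\label{P:fill}
Let $\ell$ be a $2c$-component framed link in a homology sphere $\Sigma$, with longitudes in $\pi_1(\Sigma-\ell)_{2c}$. Every self-splice $P$ of $\ell$ bounds a $4$-manifold $U'$ such that $\phi$ extends to a homotopy equivalence $U'\to B$ and $\ks(U')=\rho(\Sigma)$.
\end{proposition}
\begin{proof}
Since $2c\geq2$, the framings of $\ell$ are zero. Let $\Delta$ be contractible with boundary $\Sigma$, and let $N_0$ be the result of attaching $2$-handles to $\Delta$ along $\ell$. The link of belt circles in $\partial N_0$ has the same exterior as $\ell$, with meridians and longitudes interchanged, so it has the same self-splices. Hence we can plumb $N_0$ to itself along the cocores to get a manifold $N$ with $\partial N=P$. Note that $\ks(N)=\ks(\Delta)=\rho(\Sigma)$.

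Take disjoint discs in $\Delta$ from Lemma~\ref{L:discs}, and add local kinks so that the signed number of double points of each is zero. Together with the cores of the handles they give pairwise disjoint immersed spheres $S_i^\pm$ in $N_0$, with trivial normal bundles, forming a basis of $H_2(N_0)$. The manifold $N$ is homotopy equivalent to the wedge of $B$ with these $2c$ spheres. Write $F$ for the free group $\pi_1(N)=\pi_1(B)$.

In $N$ the spheres $S_i^+$ and $S_i^-$ meet transversely in one point, created by the plumbing, and there are no other intersections between distinct spheres. So we have an immersed union of transverse pairs. The self-intersections of each sphere lie in the simply connected manifold $\Delta$ and cancel algebraically, so they are paired by immersed Whitney discs. Each component of the image is the one-point union of the images of $S_i^+$ and $S_i^-$. Each of these two images lifts to the simply connected manifold $N_0$, so the immersion is $\pi_1$-null.

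Theorem~\ref{T:FQ} gives a manifold $N'$, $s$-cobordant to $N$ rel boundary, in which the pairs are embedded. Thus $N'=U'\conn c(S^2\times S^2)$ for a manifold $U'$ with boundary $P$, and $\ks(U')=\ks(N)$. The collapse $N'\to U'$ is an isomorphism on fundamental groups and has degree one, so it is onto on homology with $\Z[F]$ coefficients. It kills the classes of the $S_i^\pm$, which generate this homology in positive degrees. Hence $U'$ is a $K(F,1)$. Since $\pi_1(P)\to\pi_1(U')=F$ is $\phi_*$, the map $\phi$ extends to a homotopy equivalence.
\end{proof}

\section{Changing the boundary}\label{S:boundary}
Let $V$ be a connected $4$-manifold and $R\subset\partial V$ a handlebody. Let $D_1,\ldots,D_h$ be generically and properly immersed discs in $V$ whose boundaries form a link in $\inte R$ representing a free basis of $\pi_1(R)$. Let $c\geq1$ be the total number of their intersections and self-intersections. Let $U$ be the union of a collar $R\times I$ with a regular neighborhood of the discs, so that $U\cap\partial V=R$. Write $V_0$ for the closure of $V-U$, and $\partial_0U=U\cap V_0$, so that $\partial U=R\cup\partial_0U$.

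Curves that are null-homologous in $R$ have linking numbers defined within $R$. These agree with their linking numbers in any homology sphere containing $R$.

\begin{proposition}\label{P:change}
Let $\gamma\subset\inte R$ be a framed link whose components lie in $\pi_1(R)_{2c}$ and whose linking matrix is unimodular. Then there is a $4$-manifold $V'\supset V_0$, with boundary $(\partial V)_\gamma$, that is homotopy equivalent to $V$ rel $V_0$. Moreover, there is a homology sphere $\Sigma\supset R$ such that
\[
\ks(V')=\ks(V)+\rho(\Sigma_\gamma)-\rho(\Sigma).
\]
\end{proposition}
\begin{proof}
Let $A$ be obtained from $R\times I$ by attaching the normal disc bundles of the $D_j$ abstractly, as $2$-handles. The attaching circles represent a basis of $\pi_1(R)$, so $A$ is a smooth contractible manifold. Its boundary $\Sigma$ contains $R$ and has $\rho(\Sigma)=0$. The manifold $U$ is a self-plumbing of $A$ along a union $C$ of $2c$ parallel copies of cocores, two for each double point. Thus $\partial U$ is a self-splice of the framed link $\ell=\partial C\subset\Sigma-R$, and $\phi\colon\partial U\to B$ extends to a homotopy equivalence $U\to B$.

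Now $\Sigma_\gamma$ is a homology sphere containing $\ell$, and $(\partial U)_\gamma$ is a self-splice of $\ell\subset\Sigma_\gamma$. Put $k=2c$ and $\Gamma=\pi_1(\Sigma_\gamma-\ell)$. We claim that the longitudes of $\ell$ lie in $\Gamma_k$.

Let $\Pi=\pi_1(A-C)$, and let $F$ be the free group on a set of meridians of $\ell$, based in $\Sigma-(\ell\cup\gamma)$. Since $A$ is contractible, these meridians form a basis of $H_1(A-C)$, and $H_2(A-C)=0$. So $F\to\Pi$ is an isomorphism on $H_1$ and onto on $H_2$, and Stallings' theorem~\cite{Stallings} says that $F/F_k\to\Pi/\Pi_k$ is an isomorphism. The homomorphism
\[
\pi_1\bigl(\Sigma-(\ell\cup\gamma)\bigr)\to\Pi/\Pi_k
\]
kills the meridians of $\gamma$. It also kills the longitudes of $\gamma$, because they lie in $\pi_1(R)_k$. It therefore factors through $\Gamma$, and we obtain homomorphisms
\[
F/F_k\longrightarrow\Gamma/\Gamma_k\longrightarrow\Pi/\Pi_k
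\]
whose composite is an isomorphism. The first is onto, since elements that generate the abelianization of a nilpotent group generate the group. So the second is injective. The longitudes of $\ell$ bound parallel cocores in $A-C$, and the claim follows.

Proposition~\ref{P:fill} now gives $U'\simeq B$ with boundary $(\partial U)_\gamma=R_\gamma\cup\partial_0U$. Set
\[
V'=V_0\cup_{\partial_0U}U'.
\]
The homotopy equivalences $U\to B$ and $U'\to B$ agree on $\partial_0U$. By the homotopy extension property, $U$ and $U'$ are homotopy equivalent rel $\partial_0U$, and we extend by the identity of $V_0$. The last assertion holds because $U$ is smooth and $\ks(U')=\rho(\Sigma_\gamma)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{S:proof}
Suppose first that $W$ has a tame spine, with neighborhood $X(L)$. Then $V=W-\inte X(L)$ is a homology cobordism from $\partial W$ to $M=\partial X(L)$. The meridians of $L$ bound the cocores of $X(L)$, so they form a meridional system. They normally generate $\pi_1(M)$, and hence its image in $\pi_1(V)$. That image normally generates $\pi_1(V)$ by van Kampen's theorem, since $W$ and $X(L)$ are simply connected. This proves necessity.

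For the converse, fix $V$, $M$ and a meridional system $g_1,\ldots,g_r$ as in the statement, and let $G$ be the image of $\pi_1(M)$ in $\pi_1(V)$.

\subsection{Surgery to a homology sphere}
Attach $V$ to the outside of $W$ to form $W_1=W\cup V$, a manifold with boundary $M$ and the homology of $W$. By hypothesis $[g_i]=\partial u_i$ for a basis $u_1,\ldots,u_r$ of
\[
H_2(W_1,M)\cong H_2(W_1,V)\cong H_2(W,\partial W).
\]
Let $e_1,\ldots,e_r$ be the dual basis of $H_2(W)=H_2(W_1)$, and put $q_{ij}=e_i\cdot e_j$.

Represent the conjugacy classes of the $g_i$ by the components $\alpha_i$ of a link $\alpha\subset M$, and represent $u_i$ by a chain with boundary $\alpha_i$. A crossing change between $\alpha_i$ and $\alpha_j$ alters the intersection number of their chains by $\pm1$, and both signs are available. So we may assume that these numbers vanish for $i\neq j$. Frame $\alpha_i$ so that its chain has self-intersection zero.

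Let $T$ be the union of $2$-handles attached along $\alpha$, and put $Z_1=W_1\cup T$. Capping the chains with the cores gives classes $d_i\in H_2(Z_1)$ with
\begin{equation}\label{E:d}
d_i\cdot d_j=0,\qquad d_i\cdot e_j=\delta_{ij},
\end{equation}
and $d_i$ meets the $j$th cocore algebraically $\delta_{ij}$ times. The $e_i$ and $d_i$ form a basis of $H_2(Z_1)$ with unimodular intersection matrix, and $H_1(Z_1)=0$. Hence $Y=\partial Z_1=M_\alpha$ is a homology sphere.

\begin{lemma}\label{L:ks}
If the form of $W$ is odd, then $\alpha$ can be chosen so that $\rho(Y)=\ks(W)+\ks(V)$.
\end{lemma}
\begin{proof}
Present $M$ as surgery on a link $L_0\subset S^3$, so that $Y$ is surgery on $L_0\cup\alpha$. Choose $i$ with $q_{ii}$ odd. The class $e_i-\sum_jq_{ij}d_j$ is orthogonal to $H_2(W_1)$, so it is carried by the cobordism $(M\times I)\cup T$. Its square is $-q_{ii}$. Thus $X(L_0\cup\alpha)$ contains a class of odd square supported away from $X(L_0)$. It follows that the characteristic sublink of $L_0\cup\alpha$ contains a component of $\alpha$. Tying a local trefoil in that component, with the same framing, preserves all the properties arranged above. By \eqref{E:rochlin} it changes $\rho(Y)$.
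\end{proof}

When the form of $W$ is odd we make this choice.

\subsection{A null-homotopic Heegaard handlebody}
Let $E$ be the exterior of $\alpha$ in $M$. It is also the exterior in $Y$ of the belt circles of $T$. Let $K$ be the kernel of $\pi_1(E)\to\pi_1(V)$, so that $\pi_1(E)/K=G$. The group $\pi_1(Y)$ is the quotient of $\pi_1(E)$ by the longitudes of $\alpha$. Its quotient by the image of $K$ is therefore
\[
G/\ncl{g_1,\ldots,g_r}=1.
\]
So $K$ maps onto $\pi_1(Y)$. Since $\pi_1(Y)$ is perfect, so does $[K,K]$.

Let $R$ be one handlebody of a Heegaard splitting of $Y$ of genus $h\geq1$. By Lemma~\ref{L:move}, after an isotopy of the splitting we have $R\subset\inte E$ and $\pi_1(R)$ maps into $[K,K]$. The boundary map $\pi_2(V,E)\to K$ is onto, so each element of $[K,K]$ bounds a product of commutators in $\pi_2(V,E)$. Such a product vanishes in $H_2(V,E)$. Consequently a link in $R$ representing a free basis of $\pi_1(R)$ bounds generically immersed discs $D_1,\ldots,D_h$ in $V$ with
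\begin{equation}\label{E:null}
[D_j]=0\in H_2(V,E).
\end{equation}
Adding a kink if necessary, we may assume that they have $c\geq1$ double points. Define $U$ and $V_0$ as in Section~\ref{S:boundary}. From now on $R$, the discs, and $c$ are fixed.

\subsection{Surgery to the 3-sphere}
There is a non-empty link $\gamma\subset Y$, with pairwise linking numbers zero and framings $\pm1$, such that $Y_\gamma=S^3$. Indeed, start with any link whose surgery gives $S^3$, blow up to make its unimodular linking matrix odd and indefinite, and diagonalize the matrix by handle slides. Let $\Omega\subset Y$ be a connected Seifert surface for $\gamma$.

The handlebody $R$ is the exterior in $Y$ of a core graph of the complementary handlebody. The subgroup $\pi_1(R)_{2c}$ maps onto $\pi_1(Y)_{2c}=\pi_1(Y)$. By Lemma~\ref{L:move} we may isotope $\Omega$ in $Y$, carrying $\gamma$ along, so that it lies in $\inte R$ and $\pi_1(\Omega)$ maps into $\pi_1(R)_{2c}$. This isotopy may cross the belt circles of $T$, but it does not affect $Y_\gamma$.

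Now regard $\gamma\subset R\subset E$ as a link in $M$. Proposition~\ref{P:change} gives a cobordism $V'$ from $\partial W$ to $M_\gamma$ that is homotopy equivalent to $V$ rel $V_0$.

All curves on $\Omega$ are null-homologous in $R$. Hence the linking matrix of $\gamma$ and the Seifert form of $\Omega$ are the same in $Y$ as in the homology sphere $\Sigma$ of that proposition. The characteristic sublink is all of $\gamma$, so \eqref{E:rochlin} gives $\rho(\Sigma_\gamma)-\rho(\Sigma)=\rho(S^3)-\rho(Y)$. Therefore
\begin{equation}\label{E:ks}
\ks(V')=\ks(V)+\rho(Y).
\end{equation}

\subsection{Assembling the spine}
The attaching region of $T$ lies in $V_0$, so we may attach the same handles to $V'$. The new boundary component is $Y_\gamma=S^3$, which we fill with a ball. Put
\[
W'=-(V'\cup T\cup B^4),\qquad Z=W\cup_{\partial W}-W'.
\]
Turned upside down, $T\cup B^4$ is the trace $X(L)$ of an $r$-component link $L$, and $W'$ is the union of $X(L)$ and $V'$ along $M_\gamma$.

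The equivalence $V'\simeq V$ is the identity on $\alpha$ and on $\partial W$. Since the $g_i$ normally generate $\pi_1(V)$, the components of $\alpha$ normally generate $\pi_1(V')$, and $W'$ is simply connected. Also $H_*(V',\partial W)=0$, so by duality $V'$ is a homology cobordism. Thus $X(L)\hookrightarrow W'$ is a homology equivalence of simply connected spaces, and $X(L)$ is a strong deformation retract of $W'$. The standard spine $S$ of $X(L)$ is then a tame spine of $W'$, locally flat away from one point, and $W'-S\simeq V'\simeq V$ rel $\partial W$. It remains to prove the following.

\medskip
\noindent{\bf Claim:} $W'$ is homeomorphic to $W$ rel boundary.
\medskip

Let $Z_0=W\cup V_0\cup T$, which is contained in both $Z_1$ and $Z$. Since $U\simeq B$ and $R$ is null-homotopic in $U$, the group $H_1(U,R)$ is free and the discs $D_j$ form a basis of $H_2(U,R)$. By excision and duality,
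\[
H_2(Z_1,Z_0)\cong H_2(U,\partial_0U)\cong H^2(U,R)\cong\operatorname{Hom}(H_2(U,R),\Z).
\]
The image of $d_i$ in this group is given by the intersection numbers $d_i\cdot D_j$. These vanish by \eqref{E:null}, because $E\subset\partial Z_1$. So each $d_i$ is represented by a cycle in $Z_0$, which defines a class $d_i'\in H_2(Z)$.

Intersection numbers of cycles in $Z_0$ are the same in $Z$ as in $Z_1$, so the $d_i'$ satisfy \eqref{E:d}. Likewise $d_i'$ meets the $j$th cocore of $T$ algebraically $\delta_{ij}$ times. These cocores, coned off in $B^4$, are the spheres of $S$ and represent a basis $e_j'$ of $H_2(W')$. Hence $d_i'\cdot e_j'=\delta_{ij}$. Finally, if the form of $W$ is odd, then $\ks(W')=\ks(V')=\ks(W)$ by \eqref{E:ks} and Lemma~\ref{L:ks}. Lemma~\ref{L:recognize} now proves the claim, and with it Theorem~\ref{thm:main}. \qed

\section{Proofs of Theorems~\ref{thm:LL} and~\ref{thm:alg}}

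\begin{proof}[Proof of Theorem~\ref{thm:LL}]
The boundary of $W=W(Y,J,n)$ is $Q\conn-Y$, where $Q=Y_n(J)$. Let $g\in\pi_1(Q)$ be a meridian of $J$. It bounds a cocore of the $2$-handle, which generates $H_2(W,\partial W)$. Moreover
\[
\pi_1(Q)/\ncl{g}\cong\pi_1(Y)/\ncl{J}=1,
\]
since both sides are the quotient of $\pi_1(Y-J)$ by the normal closure of its peripheral subgroup. Let $V$ be the boundary connected sum, along $Q\times\{0\}$, of $Q\times I$ with a suitably oriented contractible manifold bounded by $Y$. This is a homology cobordism from $\partial W$ to $Q$, the element $g$ is a meridional system, and $\pi_1(Q)\to\pi_1(V)$ is an isomorphism. Apply Theorem~\ref{thm:main}.
\end{proof}

For Theorem~\ref{thm:alg} we recall a standard fact about abelian groups.

\begin{lemma}\label{L:nielsen}
If an abelian group $H$ can be generated by fewer than $s$ elements, then any two generating $s$-tuples of $H$ differ by an element of $GL_s(\Z)$.
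\end{lemma}
\begin{proof}
Write $H=\Z/n_1\oplus\cdots\oplus\Z/n_t$, with $t<s$ and $n_1\mid\cdots\mid n_t$, allowing $n_i=0$. We reduce any generating tuple to the standard generators and zeros, by induction on $t$. The Euclidean algorithm makes the last coordinates of the entries $(u,0,\ldots,0)$ with $u$ a unit. Since $s\geq2$, further elementary operations make $u=1$. The first entry then generates a complement to $H'=\Z/n_1\oplus\cdots\oplus\Z/n_{t-1}$, so the other $s-1$ entries generate $H'$. Put them in standard form by induction, and use them to clear the remaining coordinates of the first entry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Write $\pi=\pi_1(\partial W)$. If $\pi$ is normally generated by a meridional system, apply Theorem~\ref{thm:main} to $V=\partial W\times I$. Conversely, we saw at the start of Section~\ref{S:proof} that the meridians of a tame spine $S$ normally generate $\pi_1(W-S)$. If $\pi\to\pi_1(W-S)$ is an isomorphism, they give a meridional system that normally generates $\pi$.

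Let $u_1,\ldots,u_r$ be a basis of $H_2(W,\partial W)$, so that the $\partial u_i$ generate $H_1(\partial W)$. Every element of $GL_s(\Z)$ is induced by an automorphism of the free group of rank $s$, and such automorphisms take (normally) generating $s$-tuples of $\pi$ to (normally) generating $s$-tuples.

If $\pi$ is normally generated by $r-1$ elements, append the identity to them. Lemma~\ref{L:nielsen} converts this $r$-tuple into a normally generating one with homology classes $\partial u_1,\ldots,\partial u_r$.

If $\pi$ is generated by $r+1$ elements, the lemma gives generators with homology classes $\partial u_1,\ldots,\partial u_r,0$. The quotient of $\pi$ by the normal closure of the first $r$ is cyclic and has trivial abelianization, so it is trivial.
\end{proof}

The construction in~\cite{KR} begins with a degree one map from a knot surgery. In the topological category, the existence of such a map turns out to be the only obstruction to a cobordism of the kind built there.

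\begin{corollary}\label{C:surgery}
Let $M$ be a closed connected $3$-manifold with $H_1(M)\cong\Z/n$, where $n\geq0$. The following are equivalent.
\begin{enumerate}
\item $\pi_1(M)$ is normally generated by one element, which has self-linking $\pm1/n$ if $n\neq0$.
\item There is a topological homology cobordism from $M$ to $\pm n$ surgery on a knot in $S^3$ that deformation retracts to $M$.
\item There is a degree one map to $M$ from $\pm n$ surgery on a knot in $S^3$.
\end{enumerate}
\end{corollary}
\begin{proof}
Assume (1), and represent the element $g$ by a knot. If $n\neq0$, choose the framing whose rational self-linking number is exactly $\pm1/n$; if $n=0$, choose any framing. The surgery yields a homology sphere. Capping the trace of this surgery with a contractible manifold gives $W\simeq S^2$ with boundary $M$, for which $g$ is meridional. Apply Theorem~\ref{thm:main} with $V=M\times I$; the cobordism $V'$ of its proof gives (2).

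Restricting the retraction in (2) to the other end gives (3). A map as in (3) is onto on fundamental groups. It is therefore an isomorphism on first homology, and having degree one it preserves the linking form. The image of a meridian of the knot satisfies (1).
\end{proof}

\begin{remark}
The bound $r+1$ in Theorem~\ref{thm:alg} cannot be raised. Attach a $2$-handle to the contractible manifold bounded by $\Sigma(2,3,5)$, along a regular fiber and with the fiber framing. The result has $r=1$, and its boundary is a sum of three lens spaces with fundamental group $\Z_2*\Z_3*\Z_5$. Howie~\cite{Howie} proved that a free product of three non-trivial cyclic groups is not normally generated by one element. So this manifold has no spine of the kind in Theorem~\ref{thm:alg}.
\end{remark}

\begin{remark}
Two possible simplifications are left open. We do not know whether the condition on the image of $\pi_1(M)$ can be omitted from the first assertion of Theorem~\ref{thm:main}. Nor do we know whether $W\simeq S^2$ must have a tame spine when $\pi_1(\partial W)$ has a normal generator that is not meridional. The second question does not arise for the intersection forms $\langle n\rangle$ with $|n|\in\{0,1,2,3,4,6\}$, since a generator of $H_1(\partial W)$ is then unique up to sign.
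\end{remark}

\end{document}
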